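# Rank-metric covering codes of bounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadouleau and Yan determined the asymptotic rate of optimal covering codes in the rank metric. Their upper and lower bounds differ by a factor of order $mn\log q$ when the radius is proportional to the length. We remove this factor. For every relative radius below $1$, the least number of balls of rank radius $\rho$ covering $\mathbb F_q^{m\times n}$ is $\Theta(q^{(m-\rho)(n-\rho)})$, uniformly in $q,m,n$, and explicit codes attain this order. For fixed $n\le m$ and $\rho<m/2$, the covering density tends to $1$ as $q\to\infty$. We also prove a lower bound showing that bounded density fails at relative radius $1$.

## 1. Introduction

Let $K=K_q(m,n,\rho)$ be the least size of a set $C\subseteq\mathbb F_q^{m\times n}$ such that every matrix $X$ satisfies $\operatorname{rk}(X-c)\le\rho$ for some $c\in C$. This is $K_{\mathrm R}(q^m,n,\rho)$ in the notation of [1]. After transposing and excluding trivial cases, we assume throughout that $0<\rho<n\le m$. Put
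$$a=m-\rho,\qquad b=n-\rho,\qquad \alpha=\frac ma,\qquad \beta=\frac nb,\qquad D=\frac{K}{q^{ab}}.$$
Then $1<\alpha\le\beta$.

Let $V$ be the size of a ball of radius $\rho$, and let $\kappa_q=\prod_{h\ge1}(1-q^{-h})$. We have
$$\kappa_q\ge(1-q^{-1})\Big(1-\sum_{h\ge2}q^{-h}\Big)=1-q^{-1}-q^{-2}\ge\tfrac14. \tag{1}$$
By [1, Lemma 5], $q^{mn-ab}\le V<\kappa_q^{-1}q^{mn-ab}$. The optimal *covering density* $KV/q^{mn}$ therefore lies between $D$ and $D/\kappa_q$. It is at least $1$, which gives the sphere-covering bound
$$D>\kappa_q. \tag{2}$$

### Previous results

The best general upper bounds known to us are due to Gadouleau and Yan.

* The Johnson–Stein–Lovász argument gives $D\le1+\ln V=O(\rho m\ln q)$ [1]. Numerical refinements appear in [1, 2]. With (2), this yields the main theorem of [1]: if $n/m\to\lambda$ and $\rho/n\to r$, then $(\log_qK)/(mn)\to(1-r)(1-\lambda r)$.
* If $m\ge n+\rho$, then $D\le1$ [1]. This condition excludes all square matrices. Direct sums give weaker bounds elsewhere, such as $D\le q^{\rho^2}$ when $m=n\ge2\rho$.
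* One has $K\le\sum_{h\le b}\binom nh(q^a-1)^h$ [2]. Hence $D\le\binom n\rho$, which is also the limiting value of this bound as $q\to\infty$.

Later work [3–6] treats covering radii of linear codes and the equivalent saturating linear sets, with optimal constructions for special parameters. To our knowledge, for $m=n$ and $\rho\sim rn$ with $0<r<1$, the best bound has remained $D=O(n^2\ln q)$.

The case $m=n$, $\rho=n-1$ also arises as a domination problem in the total graph of a matrix ring. Dolžan and Oblak [7] obtained the upper bound $n(q-1)+1$ in that setting. The relation between the two problems is studied in the recent preprint [8].

### New results

**Theorem 1 (bounded density).** For all $q$ and all $0<\rho<n\le m$,
$$D\le16\,\alpha\,(4+\log_q\beta)\qquad\text{and}\qquad D\le5b\alpha .$$
In particular, if $\rho\le rn$ with $r<1$, then
$$\frac14\,q^{(m-\rho)(n-\rho)}<K_q(m,n,\rho)\le\frac{16}{1-r}\Big(4+\log_q\frac1{1-r}\Big)\,q^{(m-\rho)(n-\rho)} .$$

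Thus, for every $r<1$, the main theorem of [1] sharpens to
$$\log_qK_q(m,n,\rho)=(m-\rho)(n-\rho)+O_r(1).$$
Explicit codes achieve this too, with a larger constant (Proposition 6).

**Theorem 2 (leading constant).**

(a) For all parameters, $D\le\lfloor\alpha\rfloor+800\,\alpha\beta/q$.

(b) If $d=m-2\rho\ge1$, then $D\le1+800\,d(d+1)\,\beta\,q^{-d}$.

Part (a) replaces the limiting constant $\binom n\rho$ of [2] by $\lfloor m/(m-\rho)\rfloor$. Together with (1) and (2), it gives
$$K_q(m,n,\rho)=\big(1+O(\beta/q)\big)\,q^{(m-\rho)(n-\rho)}\qquad\text{whenever }\rho<m/2,$$
with an absolute implied constant. These coverings are asymptotically perfect as $q\to\infty$. For every $q$, part (b) gives $D\le1+800m^3q^{-2\varepsilon m}$ when $\rho\le(\frac12-\varepsilon)m$.

**Theorem 3 (large radius).**

(a) For all parameters, $K_q(m,n,\rho)\ge n/2+1$.

(b) If $m\ge2n-1$, then $K_q(m,n,n-1)=q^{m-n+1}$.

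Part (a) shows that Theorem 1 is close to optimal. For fixed $q,a,b$, the two theorems give $K=\Theta(n)$, so bounded density fails at $r=1$. For $m=n=\rho+1$ we have $\alpha=\beta=n$ and $D>\alpha/(2q)$. Hence, for fixed $q$, the growth of the constant in Theorem 1 as $r\to1$ is best possible up to the logarithm. We have not compared part (a) in detail with [8], and we claim no priority over that paper for it.

### Method

The constructions in [1, 2] behind the bounds $D\le1$ and $D\le\binom n\rho$ leave $\rho$ rows of the target matrix untouched and correct the other rows into their span. We instead leave untouched a corner of size $(\rho+j)\times(\rho+i)$ and rank $\rho$. Here $i$ is a fixed parameter and $j$ depends on the target. The code needed for a given $j$ has about $q^{ab-ij}$ words, so the sum over all $j$ converges.

## 2. Interpolating families

Let $s,t\ge0$. An *$(s,t)$-family* is a set $\mathcal F\subseteq\mathbb F_q^{s\times(\rho+t)}$ with the following property: for every $t$-dimensional subspace $W\le\mathbb F_q^{\rho+t}$, every linear map $W\to\mathbb F_q^s$ is the restriction of a member of $\mathcal F$.

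Write $u(s,t)\,q^{st}$ for the least size of such a family. Then $u(s,t)\ge1$ and $u(0,t)=u(s,0)=1$. Matrices with no rows or no columns are allowed.

We use these families through the following observation.

**(∗)** *Let $\mathcal F$ be an $(s,t)$-family, and let $P$ be a matrix of rank $\rho$ with $\rho+t$ columns. For every $R\in\mathbb F_q^{s\times(\rho+t)}$ there are $F\in\mathcal F$ and a matrix $A$ such that $R-F=AP$.*

Indeed, choose $F$ to agree with $R$ on the $t$-dimensional space $\ker P$. The rows of $R-F$ then lie in the row space of $P$.

**Lemma 4.** Let $s,t\ge1$.

(i) Suppose $\rho+t=N_1+\dots+N_\ell$ with $1\le N_h\le s$. Then $u(s,t)$ is at most the number of integer tuples $(t_1,\dots,t_\ell)$ with $0\le t_h\le N_h$ and $\sum t_h=t$. In particular,
$$u(s,t)\le\lceil(\rho+t)/s\rceil^{t},$$
and $u(s,t)=1$ if $s\ge\rho+t$.

(ii) $u(s,t)\le1+5t\rho/s$.

Part (i) uses interpolation by linearized polynomials, as in the codes of Delsarte and Gabidulin [9, 10]. Part (ii) uses the standard random construction of lossless rank condensers (see [11]), applied over an extension field.

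*Proof.* Put $Q=q^s$ and identify $\mathbb F_q^s$ with $\mathbb F_Q$.

(i) Identify $\mathbb F_q^{\rho+t}$ with $V_1\times\dots\times V_\ell$, where $V_h$ is an $N_h$-dimensional $\mathbb F_q$-subspace of $\mathbb F_Q$. For each tuple $(t_h)$, take the $\mathbb F_q$-linear maps
$$F(x_1,\dots,x_\ell)=\sum_hf_h(x_h),\qquad f_h(x)=\sum_{0\le e<t_h}c_{he}x^{q^e},\quad c_{he}\in\mathbb F_Q .$$
Each tuple has $Q^t$ coefficient vectors. We show that the union over all tuples is an $(s,t)$-family.

Given $W$, let $W_h=\{x\in W:x_{h+1}=\dots=x_\ell=0\}$, and let $U_h$ be the projection of $W_h$ to $V_h$. The numbers
$$t_h=\dim U_h=\dim W_h-\dim W_{h-1}$$
form one of our tuples. Suppose that a map $F$ belonging to this tuple vanishes on $W$. If $f_1=\dots=f_{h-1}=0$, then $f_h$ vanishes at the $q^{t_h}$ points of $U_h$. Its degree is less than $q^{t_h}$, so $f_h=0$. By induction, all coefficients vanish.

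The linear map from coefficient vectors to $\operatorname{Hom}_{\mathbb F_q}(W,\mathbb F_Q)$ is therefore injective. Both sets have $Q^t$ elements, so it is bijective.

Finally, there are at most $\ell^t$ tuples, and we may take $\ell=\lceil(\rho+t)/s\rceil$.

(ii) For $H\in\mathbb F_Q^{t\times(\rho+t)}$, let $\mathcal F_H$ consist of the maps $x\mapsto yHx$, where $y\in\mathbb F_Q^{1\times t}$. Let the columns of $B$ be a basis of $W$. If $HB$ is invertible, then $\mathcal F_H$ realizes every linear map $W\to\mathbb F_Q$.

For uniformly random $H$, the matrix $HB$ is uniform in $\mathbb F_Q^{t\times t}$. By (1) applied to $Q$, it is singular with probability at most
$$Q^{-1}+Q^{-2}<Q^{-2/5}.$$
The last inequality holds for all $Q\ge2$, because $2^{-3/5}+2^{-8/5}<0.99$.

The number of subspaces $W$ is
$$\prod_{h=1}^t\frac{q^{\rho+h}-1}{q^h-1}<q^{t(\rho+1)}\le q^{2t\rho}.$$
Choose $T=\lceil5t\rho/s\rceil$ matrices $H$ independently. The probability that some $W$ fails for all of them is less than $q^{2t\rho}Q^{-2T/5}\le1$. So some union of $T$ sets $\mathcal F_H$ is an $(s,t)$-family. It has at most $TQ^t$ members. ∎

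## 3. The construction

**Proposition 5.** We have $D\le u(a,b)$. Moreover, for every integer $i$ with $0\le i\le b$,
$$D\le\sum_{j=0}^{a}q^{-ij}\,u(a-j,i)\,u(b-i,j). \tag{3}$$

*Proof.* For the first bound, take the matrices whose first $\rho$ rows are zero and whose last $a$ rows form a member of a smallest $(a,b)$-family. The first $\rho$ rows of any $X$ lie in some $\rho$-dimensional space. By (∗), subtracting a suitable codeword puts the remaining rows in the same space.

For (3), fix $i$. For $0\le j\le a$, let $\mathcal F_j$ be a smallest $(a-j,i)$-family, and let $\mathcal G_j$ be a smallest $(b-i,j)$-family. Define
$$C_j=\left\{\begin{pmatrix}0&G^{\mathsf T}\\F&Z\end{pmatrix}:F\in\mathcal F_j,\ G\in\mathcal G_j,\ Z\in\mathbb F_q^{(a-j)\times(b-i)}\right\},$$
where the zero block has size $(\rho+j)\times(\rho+i)$. Since
$$(a-j)i+(b-i)j+(a-j)(b-i)=ab-ij,$$
we have $|C_j|=u(a-j,i)\,u(b-i,j)\,q^{ab-ij}$. It remains to show that $\bigcup_jC_j$ covers every matrix $X$.

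Let $r_j$ be the rank of the upper left $(\rho+j)\times(\rho+i)$ block of $X$. Then $r_0\le\rho$ and $r_{j+1}\le r_j+1$. Take the largest $j\le a$ with $r_j\le\rho$. Either $r_j=\rho$, or else $j=a$ and $r_a<\rho$.

*Case 1: $r_j=\rho$.* Write
$$X=\begin{pmatrix}P&Y\\R&S\end{pmatrix},$$
where $P$ is the block of rank $\rho$ just chosen. Applying (∗) to $P$ and to $P^{\mathsf T}$ gives $F\in\mathcal F_j$, $G\in\mathcal G_j$ and matrices $A,B$ such that
$$R-F=AP,\qquad Y-G^{\mathsf T}=PB.$$
Put $Z=S-APB$. Then
$$X-\begin{pmatrix}0&G^{\mathsf T}\\F&Z\end{pmatrix}=\begin{pmatrix}I\\A\end{pmatrix}P\begin{pmatrix}I&B\end{pmatrix},$$
which has rank $\rho$.

*Case 2: $j=a$ and $r_a<\rho$.* Now $X=(P\ \ Y)$, and the columns of $P$ lie in some $\rho$-dimensional subspace $U\le\mathbb F_q^m$. By (∗), there is $G\in\mathcal G_a$ such that the columns of $Y-G^{\mathsf T}$ also lie in $U$. Hence $X-(0\ \ G^{\mathsf T})$ has rank at most $\rho$. ∎

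## 4. Proofs of the upper bounds

Let $1\le i\le b$. For $0\le j<a$ we have $(j+1)(a-j)\ge a$. Since $\alpha=1+\rho/a$, Lemma 4(ii) gives
$$u(a-j,i)\le1+5i(j+1)\rho/a\le5i(j+1)\alpha. \tag{4}$$
This bound also holds for $j=a$, since $u(0,i)=1$. In the same way,
$$u(b-i,j)\le5j(i+1)\beta\qquad(j\ge1).$$
Insert these bounds into the terms $j\ge1$ of (3), and use $\sum_{j\ge1}j(j+1)x^j=2x/(1-x)^3$. We obtain
$$D\le u(a,i)+\frac{50\,i(i+1)\,\alpha\beta\,q^{-i}}{(1-q^{-i})^3}\qquad(1\le i\le b). \tag{5}$$

**Proof of Theorem 1.** Proposition 5 and (4) give $D\le u(a,b)\le5b\alpha$.

Now put $i=\lceil2\log_q\beta\rceil+7$, so that $8\le i<2\log_q\beta+8$. It suffices to show that $D\le8i\alpha$. If $i>b$, this follows from $D\le5b\alpha$.

Suppose $i\le b$. Since $\beta\le q^{(i-7)/2}$,
$$(i+1)\beta q^{-i}\le(i+1)2^{-(i+7)/2}\le9\cdot2^{-15/2}<\tfrac1{20}.$$
Also $(1-q^{-i})^{-3}\le(1-2^{-8})^{-3}<1.02$. The second term of (5) is therefore less than $3i\alpha$. The first term is at most $5i\alpha$ by (4). Hence $D\le8i\alpha$.

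The last assertion of the theorem follows from (1), (2) and $\alpha\le\beta\le1/(1-r)$. ∎

**Proof of Theorem 2.** We use (5) with $(1-q^{-i})^{-3}\le8$.

(a) Take $i=1$. By Lemma 4(i),
$$u(a,1)\le\lceil(\rho+1)/a\rceil=\lfloor(\rho+a)/a\rfloor=\lfloor\alpha\rfloor .$$
The second term of (5) is at most $800\alpha\beta/q$.

(b) Here $a=\rho+d$ and $\alpha<2$. If $d\ge b$, then $D\le u(a,b)=1$ by Lemma 4(i). Otherwise take $i=d$ in (5). Then $u(a,d)=1$, and the second term is at most $800\,d(d+1)\beta q^{-d}$. ∎

Randomness was used only to improve the dependence on $r$.

**Proposition 6 (explicit codes).** For each $r<1$, the families of Lemma 4(i) alone yield covering codes of size $O_r(q^{ab})$ for all $q$ and all $\rho\le rn$.

*Proof.* Fix an integer $M\ge1/(1-r)$, so that $n/a\le n/b\le M$. Fix $i\ge1$, depending only on $M$, with $2^i\ge4(i+1)M$.

If $a\ge n$, the first construction of Proposition 5 has size $q^{ab}$. If $b\le i$, it has size at most $M^iq^{ab}$.

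In the remaining case, $m<2n$ and $i<b$. Then
$$\frac{\rho+i}{a-j}\le(j+1)M\quad(0\le j<a),\qquad\frac{\rho+j}{b-i}\le2(i+1)M\quad(0\le j\le a).$$
Both upper bounds are integers. By Lemma 4(i), the second construction has size at most
$$q^{ab}\sum_{j\ge0}2^{-ij}\big((j+1)M\big)^i\big(2(i+1)M\big)^j\le q^{ab}M^i\sum_{j\ge0}(j+1)^i2^{-j}.$$
The last series converges, and its sum depends only on $r$. ∎

Given representations of the extension fields, these codes can also be used efficiently. The proofs of Lemma 4(i) and Proposition 5 find a codeword within distance $\rho$ of any $X$ by Gaussian elimination, in time polynomial in $m$ and $\log q$.

## 5. Proofs of the lower bounds

**Lemma 7.** Let $\Omega$ be a $2n$-dimensional vector space over any field. Let $A_0,A_1,\dots,A_k$ be $n$-dimensional subspaces with $A_0\cap A_i=0$ for all $i\ge1$. If $1\le k\le(n+1)/2$, then $A_0,\dots,A_k$ have a common complement.

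*Proof.* Call a subspace *admissible* if it is a complement of each of $A_1,\dots,A_k$. For example, $A_0$ is admissible. Let $t$ be the minimum of $\dim(L\cap A_0)$ over admissible $L$. Suppose for a contradiction that $t\ge1$.

A *configuration* is a triple $(H,x,z)$, where $H$ is an $(n-1)$-dimensional subspace and $x,z$ are vectors, such that

* $x\in A_0\setminus H$, and $H\oplus\langle x\rangle$ is admissible;
* $\dim(H\cap A_0)=t-1$;
* $z\notin H+A_0$.

Configurations exist. Take an admissible $L$ attaining $t$, a nonzero $x\in L\cap A_0$, and a complement $H$ of $\langle x\rangle$ in $L$. Then $L\cap A_0=(H\cap A_0)\oplus\langle x\rangle$. Since $\dim(H+A_0)<2n$, a suitable $z$ exists.

In a configuration, each $H+A_i$ with $i\ge1$ is a hyperplane not containing $x$. Choose a configuration for which
$$I=\{i\in\{1,\dots,k\}:z\in H+A_i\}$$
is as large as possible.

If $I=\{1,\dots,k\}$, then $x+z\notin H+A_i$ for every $i\ge0$. The subspace $H\oplus\langle x+z\rangle$ is then admissible and meets $A_0$ in dimension $t-1$, which is impossible. So there is $l\in\{1,\dots,k\}\setminus I$. We construct a configuration whose index set contains $I\cup\{l\}$.

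For $i\ge1$, let $\pi_i:\Omega\to H$ be the projection along $\langle x\rangle\oplus A_i$. Replacing $z$ by $z-\pi_1z$ preserves the configuration conditions and the set $I$, so we may assume $\pi_1z=0$. Then
$$E=\langle\pi_1z,\dots,\pi_kz\rangle\le H$$
has dimension at most $k-1$. On the other hand,
$$N=A_l\cap\bigcap_{i\in I}(H+A_i)$$
has dimension at least $n-(k-1)\ge k$, and $N\cap A_0=0$. Comparing images in $\Omega/A_0$, we find $w\in N$ with $w\notin E+A_0$.

Both $z$ and $w$ are nonzero modulo $E+A_0$. Hence there is a linear functional $f$ vanishing on $E+A_0$ with $f(z)=1$ and $f(w)\ne0$. Put
$$H'=\{h-f(h)z:h\in H\}.$$
We check the three conditions for $(H',x,w)$.

* For $h\in H$ we have $\pi_i(h-f(h)z)=h-f(h)\pi_iz$. Since $f(\pi_iz)=0$, the map $h\mapsto h-f(h)\pi_iz$ is an automorphism of $H$, with inverse $h\mapsto h+f(h)\pi_iz$. So $\pi_i$ maps $H'$ isomorphically onto $H$, and $\Omega=H'\oplus\langle x\rangle\oplus A_i$ for every $i\ge1$.
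* If $h-f(h)z\in A_0$, then $f(h)=0$, because $z\notin H+A_0$. As $f$ vanishes on $A_0$, it follows that $H'\cap A_0=H\cap A_0$.
* We have $H'+A_0\subseteq\ker f$, so $w\notin H'+A_0$.

For $i\in I$, we have $H'\subseteq H+\langle z\rangle\subseteq H+A_i$. The hyperplanes $H'+A_i$ and $H+A_i$ therefore coincide, and they contain $w$. Also $w\in A_l\subseteq H'+A_l$. Thus the index set of $(H',x,w)$ contains $I\cup\{l\}$, contradicting maximality. ∎

**Proof of Theorem 3.** (a) Take a covering code of size $k$ and delete the last $m-n$ rows of each codeword. Since $\rho<n$, we obtain $n\times n$ matrices $c_1,\dots,c_k$ such that, for every $X\in\mathbb F_q^{n\times n}$, some $X-c_i$ is singular.

In $\mathbb F_q^n\oplus\mathbb F_q^n$, put $A_0=0\oplus\mathbb F_q^n$ and $A_i=\{(v,c_iv):v\in\mathbb F_q^n\}$. Every complement of $A_0$ is the graph of a matrix $X$. This graph is a complement of $A_i$ exactly when $X-c_i$ is invertible. So $A_0,\dots,A_k$ have no common complement, and Lemma 7 gives $2k\ge n+2$.

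(b) Here $b=1$ and $a=m-n+1\ge n$, so $D\le u(a,1)=1$. This upper bound is already in [1].

Conversely, suppose $|C|<q^{m-n+1}$. Choose the columns of $X$ in order, so that the first $h$ columns of $X-c$ are independent for every $c\in C$. At step $h\le n$, at most $|C|q^{h-1}<q^m$ vectors are forbidden, so a choice exists. The resulting $X$ is at distance $n$ from every codeword. ∎

## 6. Small parameters and open questions

The construction already improves the binary table of [2].

| $(m,n,\rho)$ | Upper bound in [2] | New upper bound |
|---|---:|---:|
| $(5,5,2)$ | 2,773 | 1,536 |
| $(6,6,2)$ | 401,784 | 196,608 |
| $(6,6,3)$ | 4,092 | 2,048 |
| $(7,7,3)$ | 573,590 | 262,144 |
| $(7,7,2)$ | 233,549,482 | 57,573,376 |

The first four rows use $D\le u(a,b)\le\rho+1$, which follows from Lemma 4(i) with the partition $n=a+\rho$. The last row uses (3) with $i=2$ and Lemma 4(i):
$$D\le1+\frac14+\frac{2\cdot2}{16}+\frac{3\cdot3}{64}+\frac{6\cdot3}{256}+\frac{5}{1024}=\frac{1757}{1024}.$$
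Theorem 3 also improves lower bounds in that table. For example, it gives $K_2(7,7,6)\ge5$ in place of $3$, and $K_2(7,4,3)=16$ in place of the range $10$–$16$.

Three questions remain open.

1. Our codes are unions of linear codes. Can a single $\mathbb F_q$-linear code have bounded density for every $r<1$?
2. For fixed $q$ and $\rho\le(\frac12-\varepsilon)m$, we have $\kappa_q<D\le1+o(1)$ as $m\to\infty$. What is the sharp constant?
3. Is the logarithm in Theorem 1 necessary?
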